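\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mm}{\mathfrak m}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\inmat}{indmatch}
\DeclareMathOperator{\lind}{ld}
\DeclareMathOperator{\linp}{lin}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Linear strands of edge ideals]{Linear strands of edge ideals and the Nguyen--Vu theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen and Vu proved that an edge ideal has linearity defect $1$ precisely when its graph is weakly chordal with induced matching number $2$. They also computed the linearity defect for every weakly chordal graph. We give a short proof of both results, over any field, by showing that a graph is weakly chordal if and only if the linear strands of the minimal free resolution of its edge ideal are acyclic. One direction is a mapping cone argument. The other comes down to Hochster's formula and a comparison of ranks.
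\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, $G$ a finite simple graph with vertex set $V$, and $R=k[V]$ the polynomial ring whose variables are the vertices. The {\it edge ideal} $I(G)\subseteq R$ is generated by the products $xy$ of adjacent vertices. By a theorem of Fr\"oberg \cite{Fr}, this ideal has a linear resolution exactly when the complement $G^c$ is chordal. The {\it linearity defect} $\lind$ of Herzog and Iyengar \cite{HIy}, which grew out of \cite{EFS}, records how far along a minimal free resolution one must go before its linear part becomes exact. For edge ideals it vanishes just in the case described by Fr\"oberg.

The next case was settled by Nguyen and Vu \cite{NV}. Call $G$ {\it weakly chordal} if neither $G$ nor $G^c$ has an induced cycle with five or more vertices, and write $\inmat(G)$ for the largest size of an induced matching of $G$. The two main results of \cite{NV} are as follows.

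\begin{thm}[Nguyen--Vu; see Section \ref{sect_ld1}]
\label{thm_main1}
The edge ideal of a graph $G$ has linearity defect $1$ if and only if $G$ is weakly chordal and $\inmat(G)=2$.
\end{thm}

\begin{thm}[Nguyen--Vu; see Section \ref{sect_formula}]
\label{thm_main2}
If $G$ is weakly chordal and has an edge, then $\lind I(G)=\inmat(G)-1$.
\end{thm}

In \cite{NV}, Theorem \ref{thm_main2} is obtained by deleting a special edge, a co-two-pair, and showing that the deletion gives a Betti splitting in the sense of \cite{FHV}. The induction carries along the splitting, the regularity and the linearity defect. It relies on estimates for the linearity defect along exact sequences \cite{Ng}, which come from \c{S}ega's description of this invariant by maps of $\Tor$ \cite{Se}, and on a reduction by lcm-lattices. For Theorem \ref{thm_main1}, the linearity defect of all cycles is then computed by a second induction, with separate calculations for the cycles of length $6$ and $7$. We know of no other proof. The same edge deletion was later applied to the non-vanishing of Betti numbers in \cite{MP}, and the linear part for arbitrary Stanley--Reisner rings is studied in \cite{OY} and \cite{Kat}.

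Our purpose is to give a direct proof of both theorems. We keep the edge deletion of Nguyen and Vu, but use a different induction hypothesis, which concerns the individual summands of the linear part, the {\it linear strands}.

\begin{thm}[See Theorem \ref{thm_strands}]
\label{thm_main3}
If $G$ is weakly chordal, then the $d$-th linear strand of the minimal free resolution of $R/I(G)$ has homology only in homological degree $d$. Its generators in that degree have the multidegrees of the induced matchings of size $d$.
\end{thm}

This statement reproduces itself under the mapping cone. Indeed, the first constant entry of the comparison map would give a non-zero homology class in a strand, hence an induced matching covering both ends of the deleted edge, and a co-two-pair admits no such matching. For the converse, we observe that homology in the first strand forces homology, one step further along, in some other strand. Long cycles of all lengths are then excluded at once by a comparison of ranks. Their exact linearity defect, found in \cite[Theorem 6.2]{NV}, is not needed and is not reproved here.

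Apart from basic facts on free resolutions, the only result we quote without proof is Hochster's formula. In particular, we use no lemma of \cite{NV}, and we include a proof of the known graph-theoretic input.

Section \ref{sect_background} fixes the notation. Weakly chordal graphs are treated in Section \ref{sect_weaklychordal}, and cycles and their complements in Section \ref{sect_cycles}. In Section \ref{sect_applications} we read off Theorems \ref{thm_main1} and \ref{thm_main2}, Woodroofe's formula for the regularity, and the characterization stated in the abstract.

\section{Background}
\label{sect_background}

\subsection{Linearity defect and linear strands}
All modules are finitely generated and multigraded, and multidegrees are written as monomials. Let $\mm$ be the ideal generated by the variables. Let $(F,\partial)$ be the minimal free resolution of a module $M$, with a multihomogeneous basis chosen in each $F_i$. Denote by $\lambda$ the map obtained from $\partial$ by keeping only the matrix entries of degree $1$. The complex $\linp F=(F,\lambda)$ is the {\it linear part} of $F$, and
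\[
\lind M=\sup\{i: H_i(\linp F)\neq 0\},\qquad \lind 0=0.
\]

A basis element of $F_i$ of total degree $j$ is said to have {\it weight} $j-i$. An entry of $\partial$ of degree $r\ge 1$ lowers the weight by $r-1$. Hence the basis elements of weight at most $d$ span a subcomplex $F^{\le d}$ of $F$, and
\[
\linp F=\bigoplus_d F^d,\qquad \text{where } F^d=F^{\le d}/F^{\le d-1}.
\]
The complex $F^d$ is the $d$-th {\it linear strand}. Up to isomorphism it does not depend on the bases. All its boundaries lie in $\mm F^d$. In particular, a non-zero strand has non-zero homology at its first non-zero term.

\subsection{Graphs and their edge ideals}
We write $G[U]$ for the subgraph induced on $U\subseteq V$, and $G\setminus e$ for the graph obtained by removing an edge $e$ and keeping all vertices. A set $M$ of pairwise disjoint edges, possibly empty, is an {\it induced matching} if $G$ has no further edge between the vertices covered by $M$. The product of these vertices is denoted by $m_M$.

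A {\it hole} is an induced cycle with at least five vertices, and an {\it antihole} is an induced subgraph whose complement is such a cycle. So $G$ is weakly chordal if it has neither, and this property passes to induced subgraphs. An {\it antipath} of length $r$ is a sequence of distinct vertices $q_0,\ldots,q_r$ in which $q_i$ and $q_j$ are adjacent if and only if $|i-j|\ge 2$. An edge $xy$ is a {\it co-two-pair} if no antipath of length at least $3$ joins $x$ to $y$. Such an edge is never the middle edge of an induced path $u,x,y,v$, since $x,v,u,y$ would then be an antipath.

Let $F(G)$ be the minimal free resolution of $R/I(G)$. Removing $F(G)_0$ leaves the minimal free resolution of $I(G)$, shifted by one. Thus, for $\ell\ge 0$,
\begin{equation}
\label{eq_ld}
\lind I(G)\le \ell \iff H_i(F(G)^d)=0 \text{ for all $d$ and all $i\ge \ell+2$}.
\end{equation}

Let $\Delta(G)$ be the simplicial complex of independent sets of $G$. {\it Hochster's formula} \cite[Theorem 5.5.1]{BH} says that every basis element of $F(G)$ has squarefree multidegree, and that the number of those with weight $d$ and multidegree $\prod_{x\in U}x$ is
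\[
\dim_k \widetilde H_{d-1}(\Delta(G[U]);k).
\]
These elements lie in homological degree $|U|-d$. In particular $F(G)^0$ is a single copy of $R$, in homological degree $0$.

\begin{lem}
\label{lem_restrict}
If $H_i(F(G[U])^d)\neq 0$ for some $U\subseteq V$, then $H_i(F(G)^d)\neq 0$.
\end{lem}
\begin{proof}
Keeping only the components whose multidegree is a monomial of $k[U]$ is an exact functor from $R$-modules to $k[U]$-modules. It sends $R/I(G)$ to $k[U]/I(G[U])$. It sends $R(-m)$ to $k[U](-m)$ if $m\in k[U]$, and to zero otherwise. So it takes $F(G)$ to $F(G[U])$, strands to strands, and $H_i(F(G)^d)$ to $H_i(F(G[U])^d)$.
\end{proof}

\section{Weakly chordal graphs}
\label{sect_weaklychordal}

\subsection{Co-two-pairs}
The following lemma is known, and is also the graph-theoretic input of \cite{NV}; see \cite{Hay} for its formulation through middle edges of paths. We prove it for completeness. For part (i) we follow, in the complement, the maximal set argument presented by Trotignon and Vu\v{s}kovi\'c \cite{TV}.

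\begin{lem}
\label{lem_graph}
Let $G$ be a weakly chordal graph with at least one edge.
\begin{enumerate}[\quad\rm(i)]
\item \textup{(Hayward, Ho\`ang, Maffray \cite{HHM})} $G$ has a co-two-pair.
\item \textup{(Spinrad, Sritharan \cite{SS})} If $e=xy$ is a co-two-pair, then $G\setminus e$ is weakly chordal.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We use induction on $|V|$. For $T\subseteq V$, let $D(T)$ be the set of vertices outside $T$ with no neighbor in $T$. If $G$ has no antipath of length $2$, every edge is a co-two-pair. Otherwise there is a non-empty connected set $T$ such that $D(T)$ contains an edge, for instance the middle vertex of such an antipath. Take $T$ maximal with these properties and put $D=D(T)$. By induction $G[D]$ has a co-two-pair $xy$.

Suppose that an antipath of $G$ of length at least $3$ joins $x$ to $y$. Each of its vertices is adjacent to $x$ or $y$, so it avoids $T$. It is not contained in $D$, so it has a segment $q_0,\ldots,q_r$, with $r\ge 2$, whose ends lie in $D$ and whose other vertices all have neighbors in $T$. If $r=2$, the edge $q_0q_2$ lies in $D(T\cup\{q_1\})$, contrary to maximality. Hence $r\ge 3$.

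No $t\in T$ is adjacent to both $q_1$ and $q_2$. Otherwise, if $q_s$ is the first vertex after $q_2$ not adjacent to $t$, then $t,q_0,\ldots,q_s$ form an antihole. So a shortest path from $q_1$ to $q_2$ with interior in $T$ has length at least $3$. It forms a hole together with the path $q_1,q_3,q_0,q_2$ if $r=3$, and with the path $q_1,q_r,q_2$ if $r\ge 4$. This contradiction shows that $xy$ is a co-two-pair of $G$.

(ii) A hole or antihole of $G\setminus e$ must contain $x$ and $y$. An antihole becomes, in $G$, an antipath of length at least $4$ from $x$ to $y$, which is excluded. A hole with five vertices is also an antihole. A longer hole is cut by $x$ and $y$ into two arcs, each of which forms an induced cycle of $G$ with $e$. So both arcs have length $3$, and the hole is $x,u,u',y,v,v'$. But then $u,x,y,v$ is an induced path of $G$, which is again excluded.
\end{proof}

\subsection{The linear strands}
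We can now prove Theorem \ref{thm_main3}.

\begin{thm}
\label{thm_strands}
Let $G$ be weakly chordal and $F=F(G)$. For every $d\ge 0$:
\begin{enumerate}[\quad\rm(i)]
\item $F^d_i=0$ for $i<d$, and the multidegrees of the basis elements of $F^d_d$ are exactly the monomials $m_M$, where $M$ is an induced matching of $G$ of size $d$;
\item $H_i(F^d)=0$ for $i\neq d$.
\end{enumerate}
\end{thm}
\begin{proof}
We use induction on the number of edges. If there are none, then $F=R$ and there is nothing to prove. Otherwise let $e=xy$ be a co-two-pair, and put $G'=G\setminus e$ and $F'=F(G')$. Let $N$ be the set of vertices adjacent in $G'$ to $x$ or $y$, and let $G''=G'[V\setminus N]$. By Lemma \ref{lem_graph}, the induction hypothesis applies to $G'$ and $G''$. Since $e$ is not the middle edge of an induced path on four vertices,
\begin{equation}
\label{eq_nomatching}
\text{no induced matching of $G'$ covers both $x$ and $y$.}
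\end{equation}
Consequently the induced matchings of $G$ are those of $G'$, together with the sets $M\cup\{e\}$ for $M$ an induced matching of $G''$.

\medskip
\noindent
\textsf{Step 1: The mapping cone.} We have $I(G'):xy=(N)+I(G'')R$, and the two summands involve disjoint sets of variables. So the minimal free resolution of $R/(I(G'):xy)$ is $A=K\otimes_k F(G'')$, where $K$ is the Koszul complex resolving $k$ over $k[N]$. Since $K$ has weight $0$ throughout, $A^d=K\otimes_k F(G'')^d$. By the K\"unneth formula, $A$ satisfies (i) and (ii), with the induced matchings taken in $G''$. Lift the injection in
\[
0\longrightarrow \frac{R}{I(G'):xy}(-xy)\xrightarrow{\ \cdot xy\ } \frac{R}{I(G')}\longrightarrow \frac{R}{I(G)}\longrightarrow 0
\]
to a multigraded chain map $\vphi\colon A(-xy)\to F'$. The cone of $\vphi$ resolves $R/I(G)$.

\medskip
\noindent
\textsf{Step 2: The cone is minimal.} Let $\bar\vphi$ be obtained from $\vphi$ by keeping only the constant entries. We must show that $\bar\vphi=0$. The differentials have no constant entries, so the terms of degree $1$ in $\partial\vphi=\vphi\partial$ give
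\[
\lambda\bar\vphi=\bar\vphi\lambda .
\]
Suppose that $\bar\vphi\neq 0$, and choose a basis element $a\in A_i(-xy)$ with $b=\bar\vphi(a)\neq 0$ and $i$ as small as possible. Then $\lambda b=\bar\vphi(\lambda a)=0$. The element $b$ is a $k$-linear combination of basis elements of $F'_i$ having the same multidegree as $a$. It is therefore a cycle in a single strand $(F')^d$, and it is not a boundary because $b\notin\mm F'$. Applying (ii) to $G'$ gives $i=d$. Applying (i) then shows that the multidegree of $b$ is $m_M$ for an induced matching $M$ of $G'$. But the multidegree of $a$ is divisible by $xy$. This contradicts \eqref{eq_nomatching}.

\medskip
\noindent
\textsf{Step 3: The strands of the cone.} By Step 2, we may take $F$ to be the cone. When a basis element of $A$ is viewed in $F$, its homological degree goes up by $1$ and its total degree by $2$, so its weight goes up by $1$. We get exact sequences of complexes
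\[
0\longrightarrow (F')^d\longrightarrow F^d\longrightarrow A^{d-1}(-xy)[-1]\longrightarrow 0,
\]
where $[-1]$ raises homological degrees by one and $A^{-1}=0$. Both outer complexes vanish below degree $d$ and have homology only in degree $d$. Hence the same holds for $F^d$. The multidegrees of the basis elements of $F^d_d$ are the $m_M$ with $M$ an induced matching of $G'$ of size $d$, and the $xy\,m_M$ with $M$ an induced matching of $G''$ of size $d-1$. By the description following \eqref{eq_nomatching}, this proves (i).
\end{proof}

\begin{rem}
Step 2 recovers the Betti splitting of \cite[Theorem 5.5(i)]{NV}. Two of its ideas have counterparts there: a map on $\Tor$ that vanishes in low degrees may be forced to vanish in all degrees \cite[Lemma 2.8]{Ng}, and the critical multidegrees come from induced matchings. The simplification comes from statement (ii), which locates the first possible constant entry immediately. Statement (i) is familiar for arbitrary graphs; compare \cite[Lemma 2.2]{K}.
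\end{rem}

\section{Cycles and anticycles}
\label{sect_cycles}

The antihole case of the next result is also covered by a computation of Okazaki and Yanagawa \cite[Theorem 5.1]{OY}, as far as the linearity defect is concerned.

\begin{prop}
\label{prop_cycles}
If $G$ is not weakly chordal, then $H_i(F(G)^1)\neq 0$ for some $i\ge 2$, and $\lind I(G)\ge 2$.
\end{prop}
\begin{proof}
By Lemma \ref{lem_restrict} and \eqref{eq_ld}, we may assume that $G$ is itself a hole or an antihole, with $n\ge 5$ vertices. Put $F=F(G)$ and $P=F^{\le 1}$. Since $F^0$ is concentrated in degree $0$ and $F$ is exact in positive degrees,
\begin{equation}
\label{eq_shift}
H_i(F^1)\cong H_i(P)\cong H_{i+1}(F/P)\qquad\text{for } i\ge 2.
\end{equation}
The complex $F/P$ has a finite filtration whose quotients are the strands $F^d$ with $d\ge 2$. So if the modules \eqref{eq_shift} are non-zero for some $i\ge 2$, then some strand has homology in degree $i+1\ge 3$, and $\lind I(G)\ge 2$ by \eqref{eq_ld}. It remains to find such an $i$.

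\medskip
\noindent
\textsf{Case 1: $G$ is an antihole.} Here $\Delta(G)$ is the boundary of an $n$-gon, and its proper induced subcomplexes are disjoint unions of paths. By Hochster's formula, $F/P$ is a free module of rank one placed in homological degree $n-2$. Take $i=n-3$.

\medskip
\noindent
\textsf{Case 2: $G$ is a hole.} The complex $\Delta(G[U])$ is disconnected exactly when $U$ splits into two non-empty parts, with every vertex of one part adjacent to every vertex of the other. In a cycle of length at least $5$, this means that $U$ consists of two or three consecutive vertices. There are $n$ sets of each kind, and for each of them $\Delta(G[U])$ has two components. By Hochster's formula, $P$ has the form
\[
0\longrightarrow R^n\longrightarrow R^n\longrightarrow R\longrightarrow 0 .
\]
The map $R^n\to R$ is non-zero, so its kernel has rank $n-1$ and cannot contain a copy of $R^n$. Hence $H_2(P)\neq 0$. Take $i=2$.
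\end{proof}

\section{Applications}
\label{sect_applications}

\subsection{Linearity defect and regularity of weakly chordal graphs}
\label{sect_formula}

\begin{proof}[Proof of Theorem \ref{thm_main2}]
Put $F=F(G)$ and $g=\inmat(G)\ge 1$. By Theorem \ref{thm_strands}(i), $F^d_d\neq 0$ exactly for $0\le d\le g$. For these $d$ it is the first non-zero term of its strand, so $H_d(F^d)\neq 0$. By Theorem \ref{thm_strands}(ii), $\linp F$ has no other homology. Now \eqref{eq_ld} gives $\lind I(G)=g-1$.
\end{proof}

The strands $F^d$ with $d>g$ have no homology, so they are zero. The largest weight occurring in $F$, which by definition is the regularity of $R/I(G)$, is therefore $g$. As in \cite{NV}, one recovers the following result.

\begin{cor}[Woodroofe {\cite[Theorem 14]{W}}]
If $G$ is weakly chordal and has an edge, then $\reg I(G)=\inmat(G)+1$.
\end{cor}

\subsection{Linearity defect one}
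\label{sect_ld1}

\begin{proof}[Proof of Theorem \ref{thm_main1}]
If $\lind I(G)=1$, then $G$ has an edge, and it is weakly chordal by Proposition \ref{prop_cycles}. Theorem \ref{thm_main2} then gives $\inmat(G)=2$. The converse is a special case of Theorem \ref{thm_main2}.
\end{proof}

\subsection{Acyclic strands}
Call a strand {\it acyclic} if it has no homology beyond its first non-zero term. Theorem \ref{thm_strands} and Proposition \ref{prop_cycles} together give an algebraic characterization of weak chordality, with no restriction on the induced matching number.

\begin{cor}
For a graph $G$ and any field $k$, the following are equivalent:
\begin{enumerate}[\quad\rm(i)]
\item $G$ is weakly chordal;
\item every linear strand of $F(G)$ is acyclic;
\item the strand $F(G)^1$ is acyclic.
\end{enumerate}
\end{cor}

\end{document}
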